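# A Real Quintic Surface with Twenty-Four Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nonsingular surface of degree five in $\mathbb RP(3)$ with 24 connected components. The largest number previously known was 23, obtained by Orevkov in 2001, and the classical inequalities allow at most 25. The surface is a perturbation of a plane together with a doubled quadratic cone. It is governed by two curves of degree three in one variable, which are glued along a line. One curve comes from a conformal map onto an ideal decagon, and the other from a plane quartic. The gluing and the perturbation are carried out with a single parameter.

## Introduction

Let $F$ be a real form of degree $d$ in four variables. We write $\mathbb RF$ for its zero set in $\mathbb RP(3)$ and $\mathbb CF$ for its zero set in $\mathbb CP(3)$. We call $\mathbb RF$ a nonsingular real surface if the gradient of $F$ vanishes nowhere on $\mathbb CF$. In his sixteenth problem Hilbert asked how many components such a surface can have. For $d=4$ Kharlamov showed that the answer is ten. For $d\ge5$ it is not known.

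For $d=5$ the Smith inequality bounds the total mod 2 Betti number of $\mathbb RF$ by 55, and the Petrovskiĭ–Oleĭnik inequality bounds its Euler characteristic by 45. So there are at most $(55+45)/4=25$ components; see [Kh2]. Kharlamov [Kh1] constructed a quintic with 21 components, and Itenberg and Kharlamov [IK] one with 22. Bihan [Bi] obtained 23 components on a surface which deforms over $\mathbb C$ to a quintic but does not lie in $\mathbb RP(3)$. Orevkov [O1] then obtained 23 on a true quintic and recorded the cases of 24 and 25 components as open. They are still listed as open in [AS].

In this paper we settle the first case. Theorem (1.1) says that 24 components occur, so the maximum is 24 or 25. We do not decide whether 25 occurs.

The quintics of [Kh1], [IK] and [O1] are made in two steps. One constructs a curve on a quadratic cone, and then uses a theorem of Horikawa [H] to deform the double cover branched along this curve into a quintic. The problem thus becomes one of finding a curve whose equation is positive on many regions. Such counts are limited by inequalities of Petrovskiĭ and Arnold type. Viro extended these to nodal curves, and Gilmer [G] to floppy curves. They were a guide in choosing our curves, but the proof does not use them.

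We also start from a doubled cone, but we perform the two steps together. The branch curve acquires a triple component at the same rate as the quintic approaches the cone. A term of second order in the perturbation then survives in the limit. It supplies a monomial of the branch curve which is not available at first order. It also lets a small component close up near the point of the triple curve at infinity.

Several ideas are borrowed. The gluing is an instance of Viro's patchworking [V]. Brugallé [Br] glued curves along a line which belongs to the branch locus in his work on the number of even ovals. The construction of curves which are cubic in one variable from their $j$-invariant is due to Orevkov [O2]; see also [DIK]. We use a version of it phrased in terms of the modular group. Quintics near a plane and a doubled quadric appear in Rana's study of stable quintics [R]. No result of these papers is needed below.

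Section one states the theorem and introduces islands, which we use to count components. Sections two and three construct the two curves. In section four we write down the quintic and find 22 islands in an affine chart. Section five finds one more island in a second chart and completes the proof.

All polynomials have real coefficients. We let $b_0$ denote the number of connected components. In sections four and five, $\epsilon$ is a small positive number which is chosen last. There the letters $c$ and $C$ denote positive constants, and these and the constants in $O(\ )$ do not depend on $\epsilon$.

## §1 Real Quintics and Islands

**Theorem (1.1)** *There is a nonsingular real surface of degree five in $\mathbb RP(3)$ with exactly 24 connected components.*

Let $f$ be a continuous function on $\mathbb R^n$. By an *island* for $f$ we mean a compact set $K$ such that $f<0$ on the frontier of $K$ and $f>0$ at some marked point of $K$. An island for $f$ is also an island for every function close enough to $f$ on $K$. An island may be shrunk to any compact neighborhood in $K$ of $K\cap\{f\ge0\}$.

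If $F$ is a form, an island for $-F$ will mean an island, in some affine chart of $\mathbb RP(3)$, for the polynomial which represents $-F$ in that chart.

**Lemma (1.2)** *Let $\mathbb RF$ be nonsingular of odd degree. Let $K_1,\dots,K_n$ be islands for $-F$ which do not cover $\mathbb RP(3)$. Suppose that the marked point of $K_j$ is not in $K_i$ when $i<j$. Then $b_0(\mathbb RF)\ge n+1$.*

*Proof.* The component of $\mathbb RP(3)-\mathbb RF$ through the marked point of $K_i$ is contained in $K_i$. These $n$ components are distinct, and there is at least one other.

Now use homology with $\mathbb Z_2$ coefficients in the exact sequence
$$0\to H_3(\mathbb RP(3))\to H_3(\mathbb RP(3),\mathbb RF)\to H_2(\mathbb RF)\to H_2(\mathbb RP(3)).$$
The last map is onto, because a general line meets $\mathbb RF$ in an odd number of points. So the second group has dimension $b_0(\mathbb RF)$. By duality this dimension is the number of components of $\mathbb RP(3)-\mathbb RF$. ∎

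## §2 An Ideal Decagon and a Curve with Fourteen Ovals

**Proposition (2.1)** *There are a number $t_*>0$ and a polynomial*
$$B(t,y)=a_3(t)y^3+a_2(t)y^2+a_1(t)y+a_0(t)$$
*with the following properties.*

1. *$a_3=t(t+1)^4$, the leading term of $a_2$ is $t^8/4$, and $a_2(-1)<0$. Also $\deg a_1\le8$, and the leading term of $a_0$ is $-\gamma t^{10}$ with $\gamma>0$.*
2. *$B$ has fourteen disjoint islands in the strip $-1<t<t_*$.*
3. *There is a continuous function $m$ on $(-\infty,-1]\cup[t_*,\infty)$ with $B(t,m(t))<0$. It vanishes for large $|t|$, and $m(-1)<0$. For $t=-1$ and for $t=t_*$ we have $B(t,y)<0$ whenever $y\le m(t)$.*

*Proof.* Say that a geodesic of the upper half plane joining two reduced fractions $a/b$ and $a'/b'$ has *type* $|ab'-a'b|$. Here $\infty=1/0$. If an element of $PSL(2,\mathbb Z)$ moves one end to $\infty$, a geodesic of type 1 becomes a line $\operatorname{Re}\tau\in\mathbb Z$, and one of type 2 becomes a line $\operatorname{Re}\tau\in\frac12+\mathbb Z$. The Eisenstein series $E_4$ and $E_6$, normalized to have constant term one, are real on these lines. By the product formula
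$$E_4^3-E_6^2=1728\,e^{2\pi i\tau}\prod_{n\ge1}(1-e^{2\pi in\tau})^{24},$$
the function $E_4^3-E_6^2$ is positive on lines of the first kind and negative on lines of the second.

Let $\Omega$ be the ideal decagon with the following vertices.

| vertex | $\infty$ | $0$ | $2$ | $\frac83$ | $\frac{14}5$ | $\frac{20}7$ | $3$ | $\frac{13}4$ | $\frac72$ | $4$ |
|---|---|---|---|---|---|---|---|---|---|---|
| type of the side to the next vertex | 1 | 2 | 2 | 2 | 2 | 1 | 1 | 2 | 1 | 1 |
| $k$ | 8 | 1 | 4 | 2 | 2 | 1 | 22 | 1 | 3 | 4 |

The last row has this meaning. When a vertex is moved to $\infty$ by $PSL(2,\mathbb Z)$, the decagon near that vertex becomes a vertical strip of width $k/2$. This width is the type of the geodesic joining the two neighboring vertices, divided by the product of the types of the two adjacent sides.

At each of the vertices $2,\frac{14}5,3,\frac72$, cut the strip into $k$ strips of width $\frac12$ by $k-1$ vertical slits, which come down from the vertex to some large height. The slits alternate in type. At these four vertices the numbers of slits of type 1 are
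$$2,\quad1,\quad10,\quad1.\tag{1}$$

Let $\tau(t)$ map the upper half of the $t$-plane conformally onto the slit decagon. Normalize it so that $t=-1,0,\infty$ go to the vertices $\infty,\frac83,4$ respectively. Let $t_1<\dots<t_N$ be the real points which go to vertices, so that $t_1=-1$. They divide the real line into intervals. Each interval either maps onto a side, or runs down a slit and back. Let $s_1,\dots,s_{N-9}$ be the points which go to the tips of the slits. Put
$$R(t)=\frac{\prod(t-t_i)}{\prod(t-s_j)},\qquad \varphi=-2\pi i\,\tau'R,\qquad g_2=\varphi^2E_4(\tau),\qquad g_3=\varphi^3E_6(\tau).$$

The functions $g_2$ and $g_3$ are unchanged if $\tau$ is replaced by its image under $PSL(2,\mathbb Z)$. So near any boundary point we may suppose that the side or slit in question is vertical, or that the vertex in question is $\infty$. We always compute $\varphi$ in such a coordinate. It is then real on the real axis.

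By reflection, $\tau$ extends across the real axis away from the $t_i$. Its derivative there vanishes only at the $s_j$, where it has simple zeros. Let $k_i=k$ if $t_i$ goes to a vertex without slits, and $k_i=1$ otherwise. A constant multiple of $e^{2\pi i\tau/k_i}$ maps a half neighborhood of $t_i$ conformally onto a half disk, so it extends with a simple zero at $t_i$. Hence $\varphi$ is holomorphic and nonzero at every real point, and
$$\varphi(t_i)=-k_iR'(t_i).$$
In the same way $2\pi i\,\tau'\sim-4/t$ at $t=\infty$, so that $\varphi\sim4t^8$. It follows that $g_2$ and $g_3$ are real polynomials of degrees 16 and 24.

Consider
$$P(t,X)=X^3-3g_2X+2g_3.$$
Its discriminant is $108(g_2^3-g_3^2)=108\varphi^6(E_4^3-E_6^2)$. This has degree 44 and vanishes to order $k_i$ at $t_i$. So $P$ has three distinct real roots over an open interval of type 1, and one real root over an open interval of type 2. At $t_i$ we have
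$$P=(X-\varphi)^2(X+2\varphi).$$

Now $R'(t_N)>0$, and $R'(t_i)$ and $R'(t_{i+1})$ have the same sign exactly when some $s_j$ lies between $t_i$ and $t_{i+1}$. So the sign of $\varphi(t_i)$ depends only on the vertex, and it alternates from one vertex to the next. It is negative at
$$\infty,\quad2,\quad\tfrac{14}5,\quad3,\quad\tfrac72.$$
At these vertices the double root lies below the simple root.

Over the interval which belongs to a slit of type 1, the two smaller roots therefore come together at both ends, and they are not real just outside the interval. They bound a compact region whose small neighborhoods are islands for $P$. By (1) we obtain fourteen islands. They lie over disjoint closed intervals in $(-1,t_N)-\{0\}$.

We next pass from $P$ to $B$. Near each of $t=-1,0,\infty$ let $\zeta=\varphi\sqrt{E_4}$, where the square root tends to one. Then $\zeta^2=g_2$, and
$$P(t,\zeta)\,P(t,-\zeta)=-4(g_2^3-g_3^2),\qquad P(t,-\zeta)\sim4\zeta^3.$$
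So $P(t,\zeta)$ vanishes to order 8 at $-1$ and to order 2 at $0$. At infinity it is asymptotic to a negative multiple of $t^{20}$, since the sides at the vertex $4$ have type 1.

Let $\xi$ be the polynomial part of $\zeta$ at infinity, corrected by a polynomial of degree at most four so that $\xi-\zeta$ vanishes to order at least 4 at $-1$ and vanishes at $0$. We have
$$P(t,\xi+X)=X^3+3\xi X^2+3(\xi^2-g_2)X+P(t,\xi),$$
$$P(t,\xi)=P(t,\zeta)+3\zeta(\xi-\zeta)^2+(\xi-\zeta)^3.$$
Put $a_3=t(t+1)^4$. Then $\xi^2-g_2$ is divisible by $a_3$ and has degree at most 12. Also $P(t,\xi)$ is divisible by $a_3^2$, and has degree 20 and negative leading coefficient. Hence
$$B(t,y)=a_3^{-2}\,P(t,\xi+a_3y)$$
is a polynomial, with $a_2=3\xi$. After replacing $B$ by $48^{-3}B(t,48y)$ we have property 1. The fourteen islands for $P$ give islands for $B$.

It remains to choose $m$ and $t_*$. For $t<-1$ and for $t>t_N$, the cubic $B$ has real roots $y_1<y_2<y_3$ with sum $-a_2/a_3$. Note that $B(t,0)<0$ for large $|t|$.

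For $t<-1$ we have $a_3<0$, so $B$ is negative exactly on $(y_1,y_2)\cup(y_3,\infty)$. For $t\ll0$ the sum of the roots is positive, so $y_3>0$ and $0\in(y_1,y_2)$. As $t\to-1$ two roots stay bounded and the sum tends to $-\infty$. So $y_1\to-\infty$ while $y_2$ stays bounded. We may therefore choose $m(t)\in(y_1,y_2)$, equal to zero for $t\ll0$ and to a large negative constant near $-1$. Since $a_2(-1)<0$, the condition at $t=-1$ holds.

For $t>t_N$ we have $a_3>0$, so $B$ is negative exactly on $(-\infty,y_1)\cup(y_2,y_3)$. For $t\gg0$ we have $y_1<0$, so $0\in(y_2,y_3)$. At $t_N$ we have $y_1=y_2<y_3$. Choose $m(t)\in(y_2,y_3)$, equal to zero for $t\gg0$ and constant on a neighborhood of $t_N$. Let $t_*$ be slightly less than $t_N$. For $t_*\le t<t_N$ the only real root of $B$ lies above $m(t)$. This gives properties 2 and 3. ∎

## §3 A Plane Quartic and a Curve with Five Ovals

**Proposition (3.1)** *There are real numbers $b$ of arbitrarily small absolute value for which there is a polynomial*
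$$T(t,y)=(t-b)(t-b+1)^4+a_4(t)y+a_5(t)y^2+ty^3$$
*with the following properties.*

1. *$\deg a_4\le3$, $\deg a_5\le2$, and $a_4(b-1)<0<a_5(b-1)$.*
2. *The function $yT$ has five disjoint islands which miss the line $y=0$.*

*Proof.* In the projective plane with coordinates $[z:v:w]$, consider the quartic
$$\Phi=v\Big((w+\lambda^4v)(w^2-9\lambda^2z^2)-\tfrac1{10}\lambda^{12}v^3\Big)-z^4+4z^3w,$$
where $\lambda>0$ is small.

Set $v=1$, $z=\lambda^3s$, $w=\lambda^4r$. As $\lambda\to0$, the function $\lambda^{-12}\Phi$ tends to
$$(r+1)(r^2-9s^2)-s^4-\tfrac1{10}.$$
This function has as islands the triangle $-1\le r\le-3|s|$, and the two triangles given by $-3|s|\le r\le-1$, $|s|\le27$. The marked points are $(s,r)=(0,-\frac23)$ and $(\pm1,-2)$. We shrink these islands so that they are disjoint. Thus $\Phi$ has three islands close to $[0:1:0]$.

In the chart $w=1$, $\Phi$ tends to $\Phi_0=v-z^3(z-4)$. Let $\ell=v+8z$. On the line $\ell=0$,
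$$\Phi_0=-z(z-2)(z^2-2z-4).$$
So this line meets $\Phi=0$ at the origin and at three points $N_0,N_1,N_2$, with $z$ close to $1-\sqrt5$, $2$ and $1+\sqrt5$. We use two regions adjacent to this line:
$$A=\{z\le3,\ v\le0,\ \ell>0\},\qquad A'=\{1\le z\le4,\ v\ge-40,\ \ell<0\}.$$
On the two sides of $A$ which are not on $\ell=0$, $\Phi$ is positive away from the origin. It is negative at the point $(1,-4)$ of $A$. On the three closed sides of $A'$ which are not on $\ell=0$, $\Phi$ is negative. It is positive at the point $(3,-25)$ of $A'$. These facts are immediate for $\Phi_0$, and they persist because $\Phi=\Phi_0$ on $v=0$. Fix $\lambda$ so small that all of this holds and the three islands miss the closures of $A$ and $A'$.

Let $n=(4w-z-\theta v)/512$, with $\theta$ chosen so that $n(N_0)=0$. Then $\theta>0$, so $n$ is positive on the closures of $A$ and $A'$. The forms $\ell,n,v$ are independent, and $\Phi=\ell^3n$ on $v=0$. Hence
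$$\Phi=\ell^3n+vD(\ell,n,v)$$
for a cubic form $D$. On $\ell=0$ this form vanishes at $N_0,N_1,N_2$, and equals one at the origin. At $N_1$ and $N_2$ we have $v<0<n$. Therefore
$$D(0,n,v)=\nu\,n(v+\alpha_1n)(v+\alpha_2n),\qquad\nu,\alpha_1,\alpha_2>0.\tag{2}$$

Take $t=n/\ell$ and $y=v/\ell$ as affine coordinates, and define
$$T_e(t,y)=t(1+et)^4+yD(1,t,y).$$
Thus $T_0=\Phi/\ell^4$. We claim that $yT_e$ has five disjoint islands missing $y=0$ for all small $e>0$. The three islands near $[0:1:0]$, where $y$ is close to one, provide three of them.

In the $(t,y)$-plane, $A$ and $A'$ are closed sets on which $|t|$ is bounded away from zero and $y/t$ is bounded. On both of them $T_e=e^4t^5+O(t^4)$ for large $|t|$.

On $A$ we have $t>0$ and $y\le0$. On the frontier of $A$ we have $T_e\ge T_0>0$. So for small $e$, the part of $A$ where $t$ is at most a sufficiently large number is an island for $-T_e$. We shrink it to miss $y=0$. It is then an island for $yT_e$.

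On $A'$ we have $t<0$ and $y>0$. On its frontier $T_0=\Phi\,t^4/n^4$ is at most a negative constant times $t^4$. Since $(1+et)^4\ge1+4et$, we have $T_e\le T_0+4et^2$. So for small $e$, $T_e$ is negative on this frontier. The part of $A'$ where $|t|$ is at most a sufficiently large number is the fifth island.

By (2), the coefficients of $y$ and $y^2$ in $T_e$ have leading terms $\nu\alpha_1\alpha_2t^3$ and $\nu(\alpha_1+\alpha_2)t^2$. The coefficient of $y^3$ has the form $\nu t+\nu_0$, and there is no term in $y^4$. Put
$$b=e\nu_0/\nu,\qquad T(t,y)=e\,T_e\big((t-b)/e,\ \nu^{-1/3}y\big).$$
This has the required form. The point $t=b-1$ corresponds to $-1/e$, so the signs in property 1 are correct for small $e$. ∎

## §4 The Quintic

Take $B$ from (2.1). Take $T$ from (3.1) with $|b|<\min\{1,t_*\}$. Translate $B$, $m$ and $t_*$ by $b$, keeping their names, and put $p=b-1$. Then $p<0<t_*$, and the point $p$ takes the place of $-1$ in (2.1). The polynomial $a_3=(t-b)(t-p)^4$ is now both the coefficient of $y^3$ in $B$ and the term of $T$ free of $y$.

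Choose $\Lambda$ large and $\eta$ small so that, for all $t$ near $p$,
$$a_2<0,\qquad a_2y^2+a_1y+a_0<0\ \text{ for }|y|\ge\Lambda,\qquad a_4+a_5y+ty^2<0\ \text{ for }|y|\le\eta.\tag{3}$$
We also require the five islands of $yT$ to lie in $|y|>\eta$.

Now replace $a_3$, in both $B$ and $T$, by
$$a_3=(t-b)(t-p)(t-p-\delta)(t-p-2\delta)(t-p-3\delta),$$
with $\delta>0$ small. All nineteen islands persist. So does property 3 of (2.1): the function $m$ has compact support, $B(t,0)$ and $B(p,y)$ are unchanged, and $B(t_*,y)$ is a cubic with positive leading coefficient. We take $\delta$ so small that the fourteen islands lie in $t>p+3\delta$, and so that on $[p,p+3\delta]$ we have (3) together with
$$B(t,\pm\Lambda)<0,\qquad y^3T(t,y)<0\ \text{ for }y=\pm\eta.\tag{4}$$
From now on $B$ and $T$ are fixed.

We glue them by setting
$$f_\epsilon(t,y)=\epsilon^3a_0+\epsilon^2a_1y+\epsilon a_2y^2+a_3y^3+a_4y^4+a_5y^5+ty^6.$$
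Then $f_\epsilon$ tends to $y^3T$ as $\epsilon\to0$, and
$$f_\epsilon=\epsilon^3B(t,y/\epsilon)+y^4(a_4+a_5y+ty^2).\tag{5}$$

Give $t$ weight one and $y$ weight two. For constants $\beta,h_2,h_3,\kappa$ put
$$h_1=t^4+\beta t^3,\qquad h=h_1y+h_2t^2y^2+h_3y^3,$$
$$G=ty^6-\kappa t^2y^5+ty^2h+\tfrac14\epsilon h_1^2y^2-f_\epsilon.\tag{6}$$
Written out, this is
$$G=(h_3t-\kappa t^2-a_5)y^5+(h_2t^3-a_4)y^4+(th_1-a_3)y^3+\epsilon(\tfrac14h_1^2-a_2)y^2-\epsilon^2a_1y-\epsilon^3a_0.$$
By (2.1) and (3.1) we can choose the four constants, independently of $\epsilon$, so that every monomial of $G$ has weight at most ten.

Let $(t,x,y)$ be affine coordinates on $\mathbb RP(3)$, and let $q=x-t^2$. Thus $q=0$ is a quadratic cone. Let $\hat h$ and $\hat G$ be obtained from $h$ and $G$ by replacing $t^{2j}$ with $x^j$ and $t^{2j+1}$ with $tx^j$. They have degrees at most three and five, and they agree with $h$ and $G$ on the cone. Our quintic is
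$$F_\epsilon=q^2+2\epsilon\,qty^2+\epsilon^2xy^4+\epsilon\kappa\,yq^2+\epsilon^2q\,\hat h+\epsilon^3\hat G.\tag{7}$$
Its first three terms add up to $(q+\epsilon ty^2)^2+\epsilon^2qy^4$. We use $(t,y,q)$ as coordinates, and we put $\sigma=\epsilon+|y|$.

**Lemma (4.1)** *Let $(t,y)$ range over a bounded set and let $|q|\le M$, where $M>0$ is fixed. There is a constant $C$ such that the following hold for small $\epsilon$.*

1. *If $F_\epsilon(t,y,q)\le0$, then $|q|\le C\epsilon\sigma^2$ and $f_\epsilon(t,y)\ge-C\epsilon\sigma^3$.*
2. *If $f_\epsilon(t,y)>C\epsilon\sigma^3$, then $F_\epsilon(t,y,q)<0$ for some $q$ with $|q|\le C\epsilon\sigma^2$.*

*Proof.* Regard $F_\epsilon$ as a function of $q$. The polynomial $\hat h$ and its derivatives in $q$ are $O(\sigma)$. The polynomial $\hat G$ and its derivatives in $q$ are $O(\sigma^3)$. Hence
$$F_\epsilon''=2+O(\epsilon\sigma).$$
Let $q_0=-\epsilon ty^2$. Using (6), we find
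$$F_\epsilon(q_0)=\epsilon^3(-ty^6+\kappa t^2y^5-ty^2h+G)+O(\epsilon^4\sigma^5)=\tfrac14\epsilon^4h_1^2y^2-\epsilon^3f_\epsilon+O(\epsilon^4\sigma^5),$$
$$F_\epsilon'(q_0)=\epsilon^2h_1y+O(\epsilon^2\sigma^2).$$
So $F_\epsilon$ has its minimum at a point $q_1=q_0+O(\epsilon^2\sigma)$, and
$$F_\epsilon(q_1)=F_\epsilon(q_0)-\tfrac14F_\epsilon'(q_0)^2\big(1+O(\epsilon\sigma)\big)=-\epsilon^3\big(f_\epsilon+O(\epsilon\sigma^3)\big).$$
We have $f_\epsilon=O(\sigma^3)$. So $F_\epsilon(q)\le0$ implies $(q-q_1)^2=O(\epsilon^3\sigma^3)$. Since $\epsilon\le\sigma$, both $q_1$ and $q-q_1$ are then $O(\epsilon\sigma^2)$. Both statements follow. ∎

**Remark** The monomial $\epsilon t^8y^2$ of $f_\epsilon$ has weight twelve, so it cannot come from $\hat G$. It comes from the square of $F_\epsilon'(q_0)$. This is why the same $\epsilon$ must be used for the gluing and for the perturbation of the doubled cone.

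**Proposition (4.2)** *For small $\epsilon$, $-F_\epsilon$ has 22 disjoint islands in the region $|q|\le\frac12$ of the chart $(t,x,y)$.*

*Proof.* By (4.1), it is enough to find 22 disjoint compact sets $K$, in a fixed bounded part of the $(t,y)$-plane, such that $f_\epsilon<-C\epsilon\sigma^3$ on the frontier of $K$ and $f_\epsilon>C\epsilon\sigma^3$ at a point of $K$. The sets $K\times\{|q|\le\frac12\}$ are then islands for $-F_\epsilon$.

The five islands of $yT$ will serve, since $f_\epsilon\to y^3T$.

So will the images of the fourteen islands of $B$ under $(t,y)\mapsto(t,\epsilon y)$. On these we have $\sigma=O(\epsilon)$, and $f_\epsilon=\epsilon^3B(t,y/\epsilon)+O(\epsilon^4)$ by (5).

For $i=0,1,2$, let $s=\pm1$ be the sign of $a_3$ between $p+i\delta$ and $p+(i+1)\delta$. Consider the rectangle
$$p+i\delta\le t\le p+(i+1)\delta,\qquad\Lambda\epsilon\le sy\le\eta.$$
On its horizontal sides the required inequality follows from (4). On its vertical sides $a_3=0$, so (3) and (5) give
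$$f_\epsilon\le-c(\epsilon\sigma^2+\sigma^4)\le-2c\sqrt\epsilon\,\sigma^3.$$
At the point with $t=p+(i+\frac12)\delta$ and $y=s\sqrt\epsilon$, we have $f_\epsilon=|a_3|\epsilon^{3/2}+O(\epsilon^2)$, while $\epsilon\sigma^3=O(\epsilon^{5/2})$. So the three rectangles also serve.

Adjacent rectangles lie on opposite sides of $y=0$. By the choice of $\eta$ and $\delta$, all $5+14+3$ sets are disjoint. ∎

## §5 The Island at Infinity and the Proof of Theorem (1.1)

The last island follows the conic $q=y=0$ from $t=t_*$ through infinity to $t=p$. We work in the affine chart with coordinates $t/x,\ y/x,\ 1/x$. On it we use
$$u=t/x,\qquad Y=y/x,\qquad Q=1/x-u^2=q/x^2.$$
In this chart the quintic is represented by
$$\tilde F_\epsilon=F_\epsilon/x^5=(uQ+\epsilon Y^2)^2+Q^3+\epsilon\kappa YQ^2+\epsilon^2Q\,\tilde h+\epsilon^3\tilde G.\tag{8}$$
Here $\tilde h=\hat h/x^3$ is a polynomial divisible by $Y$. Also $\tilde G=\hat G/x^5$ is a polynomial in $u,Q,Y,\epsilon$, and each of its terms has degree at least three in $(Y,\epsilon)$.

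As $\epsilon\to0$, the function $\epsilon^{-6}\tilde F_\epsilon(u,\epsilon V,\epsilon^3W)$ converges, uniformly on compact sets, to
$$H(u,V,W)=(uW+V^2)^2+(1+\beta u)VW+g(u,V).\tag{9}$$
Here $g$ is a polynomial of degree at most three in $V$, and $g(0,0)=\gamma>0$. For $u\ne0$, equations (5), (6) and (7) give
$$H=u^{10}\Big(\big(W/u^4+ty^2+\tfrac12h_1(t)y\big)^2-B(t,y)\Big),\qquad\text{where }t=1/u,\ y=V/u^2.\tag{10}$$

Let $I=[1/p,1/t_*]$. Define $\mu(u)=u^2m(1/u)$ on $I$, with $\mu(0)=0$. This function is continuous and vanishes near zero.

**Lemma (5.1)** *There is an $L>0$ such that $H>0$ whenever $u\in I$, $V\le\mu(u)$ and $W\le-L$.*

*Proof.* Suppose not. Then there is a sequence of points with $H\le0$, $V\le\mu(u)$ and $W\to-\infty$, along which $u$ converges in $I$.

Suppose the limit of $u$ is not zero. By (10) we have $B(t,y)\ge0$ and
$$W/u^4\ge-ty^2-\tfrac12h_1y-\sqrt{B(t,y)}.$$
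If the limit is negative, the right side is bounded below, because $-ty^2$ dominates for large $|y|$. If the limit is positive, then $a_3(t)$ has a positive limit. The conditions $y\le m(t)$ and $B\ge0$ then force $y$ to be bounded, and again the right side is bounded below. Either way we contradict $W\to-\infty$.

Suppose $u\to0$. Eventually $V\le0$, and (9) gives
$$(uW+V^2)^2+\tfrac12|VW|\le-g(u,V)\le C(1+|V|^3).$$
If $V$ is bounded along a subsequence, then $V\to0$ along it. So $-g\to-\gamma<0$, which is impossible. If $|V|\to\infty$, then $W=O(V^2)$. So the first term is asymptotic to $V^4$, which is also impossible. ∎

For $t\le p$ and large $\rho$ we have $t^{-7}T(t,-\rho t^2)=-\rho^3+O(\rho^2)$, uniformly in $t$. So we may fix $\rho>0$ such that
$$T(t,-\rho t^2)>0\quad\text{for all }t\le p.\tag{11}$$
Let
$$K_\infty=\{u\in I,\quad-\rho\le Y\le\epsilon\mu(u),\quad-L\epsilon^3\le Q\le1\}.$$
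In the rest of this section $\sigma$ denotes $\epsilon+|Y|$.

**Lemma (5.2)** *Fix $u_0>0$. For small $\epsilon$, at a point of $K_\infty$ with $|u|\ge u_0$ and $\tilde F_\epsilon\le0$, we have*
$$f_\epsilon(1/u,\,Y/u^2)\ge-C\epsilon\sigma^3.$$

*Proof.* At such a point $1/x=u^2+Q$ lies between two positive constants. So $(t,y,q)$ is bounded, $F_\epsilon\le0$, and $\sigma$ is comparable to $\epsilon+|y|$. By (4.1), $f_\epsilon(t,y)\ge-C\epsilon\sigma^3$ and $Q=O(\epsilon\sigma^2)$. Hence $t=1/u+O(\epsilon\sigma^2)$ and $y=Y/u^2+O(\epsilon\sigma^3)$. The partial derivatives of $f_\epsilon$ in $t$ and $y$ are $O(\sigma^3)$ and $O(\sigma^2)$. So replacing $(t,y)$ by $(1/u,Y/u^2)$ changes $f_\epsilon$ by $O(\epsilon\sigma^5)$. ∎

**Lemma (5.3)** *Fix $\rho_0>0$. There is a $u_0>0$ such that, for small $\epsilon$, $\tilde F_\epsilon>0$ at all points of $K_\infty$ with $Y\le-\rho_0$ and $u\ge-u_0$.*

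*Proof.* By (8),
$$\tilde F_\epsilon=(uQ+\epsilon Y^2)^2+Q^3+O(\epsilon Q^2+\epsilon^2|Q|+\epsilon^3).$$
So there is an $M$ such that $\tilde F_\epsilon>0$ when $Q\ge M\epsilon$. Put $u_0=\rho_0^2/(2M)$. If $Q\le M\epsilon$, then $uQ+\epsilon Y^2\ge\epsilon\rho_0^2/3$, and all the terms after the square are $O(\epsilon^3)$. ∎

**Proposition (5.4)** *For small $\epsilon$, $K_\infty$ is an island for $-\tilde F_\epsilon$. Its marked point may be chosen outside the islands of (4.2).*

*Proof.* By (9), $H(0,-1,W)<0$ for some $W>0$. So $\tilde F_\epsilon<0$ at the point $(u,Y,Q)=(0,-\epsilon,\epsilon^3W)$ of $K_\infty$. There $q=1/Q>\frac12$, so this point is outside the other islands. We must show that $\tilde F_\epsilon>0$ on the six faces of $K_\infty$.

*The face $Q=1$.* Here $\tilde F_\epsilon=u^2+1+O(\epsilon)$.

*The face $Q=-L\epsilon^3$.* Put $V=Y/\epsilon$. By (8),
$$\tilde F_\epsilon=\epsilon^6\big(V^4+O(1+|V|^3)\big).$$
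This is positive when $|V|$ exceeds some constant. For the remaining $V$, use (5.1) and the convergence to $H$.

*The face $Y=\epsilon\mu(u)$.* For $u$ near zero we have $Y=0$, and
$$\tilde F_\epsilon=u^2Q^2+Q^3+\epsilon^6g_0(u,Q),$$
where $g_0$ is a polynomial with $g_0(0,0)=\gamma$. Choose $u_0$ so that $\mu=0$ for $|u|\le u_0$, and $g_0\ge\gamma/2$ for $|u|,|Q|\le u_0$. Let $|u|\le u_0$. If $Q\le u_0$, then $\tilde F_\epsilon\ge\gamma\epsilon^6/2-L^3\epsilon^9>0$. If $Q\ge u_0$, the term $Q^3$ dominates. Now let $|u|\ge u_0$ and $t=1/u$. Then $\sigma=O(\epsilon)$, and
$$f_\epsilon(t,\epsilon m(t))=\epsilon^3B(t,m(t))+O(\epsilon^4)\le-c\epsilon^3.$$
So $\tilde F_\epsilon>0$ by (5.2).

*The face $Y=-\rho$.* Lemma (5.3) covers the part where $u\ge-u_0$, for some $u_0>0$. On the rest, $f_\epsilon(1/u,-\rho/u^2)$ converges uniformly to a negative function by (11). So (5.2) applies.

*The face $u=1/p$.* The function $B(p,y)$ is a quadratic with negative leading coefficient, and it is negative for $y\le m(p)<0$. By (3.1), $a_4(p)+a_5(p)y+py^2\le a_4(p)<0$ for $y\le0$. So for $y=p^2Y$ on this face, (5) gives
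$$f_\epsilon(p,y)\le-c(\epsilon\sigma^2+\sigma^4)\le-2c\sqrt\epsilon\,\sigma^3.$$
Again (5.2) applies.

*The face $u=1/t_*$.* We have $B(t_*,y)\le-c(1+|y|)^3$ for $y\le m(t_*)$. So by (5) there is a $\rho_0>0$ such that $f_\epsilon(t_*,t_*^2Y)\le-c\sigma^3$ on the part of this face where $Y\ge-\rho_0$. There we use (5.2). On the rest we use (5.3). ∎

**Proof of Theorem (1.1)**

Fix $\epsilon$ so small that (4.2) and (5.4) hold. Perturb the homogenization of $F_\epsilon$ slightly to a real form $F$ which defines a nonsingular quintic. The 22 islands of (4.2), followed by $K_\infty$, are islands for $-F$. They do not cover $\mathbb RP(3)$, since the vertex of the cone lies in neither chart. By (1.2), $b_0(\mathbb RF)\ge24$.

Finally, join $F$ by a generic path of real forms to the Fermat quintic, whose real part is connected. The real surface changes by finitely many Morse modifications, and each of these changes $b_0$ by at most one. So some nonsingular surface on the path has exactly 24 components. ∎

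**Remark** The same path shows that every number from 1 to 24 is the number of components of some nonsingular real quintic. The only value left undecided is 25.
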